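\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PHom}{PHom}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\fc}{\check{f}}
\newcommand{\dtc}{\check{\delta}}
\newcommand{\ep}{\epsilon}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\br}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
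\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Saturation for General Presentations]{Saturation for General Presentations of Quivers with Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Jacobian algebra of a nondegenerate quiver with potential that has a reddening sequence.
We prove that a general presentation of weight $\delta$ has no extensions, in either direction, with a given presentation as soon as this holds for one positive multiple of $\delta$.
It follows that tropical $F$-polynomials decide exactly when two weights are compatible, including when both are wild.
We deduce that Schofield's rule for the canonical decomposition of a multiple holds for these algebras.
This answers for them a question of Derksen and Fei whose answer for general algebras is negative.
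The proofs tilt general presentations at an arbitrary stability parameter, in place of mutating them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A=kQ/I$ be a finite-dimensional basic algebra. A weight $\delta\in\mb{Z}^{Q_0}$ determines a space of maps between projective modules,
$$\PHom(\delta)=\Hom\big(P([-\delta]_+),P([\delta]_+)\big),$$
whose elements are called presentations.
Derksen and Fei \cite{DF} showed that general presentations behave much like general representations of a quiver.
Extensions are measured by the space $\E(d,d')$ of maps $d\to d'[1]$ in the homotopy category. We write $\e(\delta,\ep)$ for its least dimension on $\PHom(\delta)\times\PHom(\ep)$.

\begin{definition*}
Presentations $d,d'$ are {\em compatible} if $\E(d,d')=0=\E(d',d)$.
Weights $\delta,\ep$ are {\em compatible} if $\e(\delta,\ep)=0=\e(\ep,\delta)$.
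A weight is {\em wild} if it is not compatible with itself, and {\em indecomposable} if its general presentation is indecomposable.
\end{definition*}

Every weight is uniquely a sum of pairwise compatible indecomposable weights. This is its {\em canonical decomposition}, the analogue of Kac's decomposition of a dimension vector. For quivers without relations, Schofield determined the effect of scaling.

\begin{theorem}[{\cite[Theorem 3.8]{S}}]
Let $\alpha=\alpha_1\oplus\cdots\oplus\alpha_s$ be the canonical decomposition of a dimension vector of a quiver.
That of $n\alpha$ is obtained by replacing each real or isotropic $\alpha_i$ by $n$ copies of $\alpha_i$, and each other $\alpha_i$ by the single root $n\alpha_i$.
\end{theorem}

Derksen and Fei asked whether multiples of a wild indecomposable weight are again wild and indecomposable \cite[Question 4.7]{DF}.
Asai and Iyama call the indecomposability part the {\em ray condition}. They proved it for hereditary algebras and for algebras without wild weights, and gave a counterexample in general \cite[Propositions 6.7, 7.1, Example 5.9]{AI}.

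The problem is one of saturation. To a module $M$, Fei \cite{F1} attached the tropical $F$-polynomials
$$f_M(\delta)=\max_{L\subseteq M}\delta(\dv L),\qquad \fc_M(\delta)=\max_{M\twoheadrightarrow N}\delta(\dv N).$$
He proved that they compute $\hom(n\delta,M)$ and $\e(n\delta,M)$ for sufficiently divisible $n$, and that $n=1$ need not suffice.
For Jacobian algebras he showed that $n=1$ suffices when $M$ can be reached by mutations, and for general $M$ when the quiver is mutation-acyclic.
Mutations do not reach wild weights, so this method leaves open the case of two wild weights.

For the rest of the introduction, $A$ is the finite-dimensional Jacobian algebra of a quiver with potential whose indecomposable injective modules are negative reachable.
This covers every nondegenerate quiver with potential that has a reddening sequence (see \cite{DK}).
Our main result removes the multiple $n$ from the question of compatibility. The second presentation is arbitrary, and $\nu$ is the Nakayama functor.

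\begin{theorem}[Theorem \ref{T:main}]\label{T:intromain}
For any presentation $d'$ and any weight $\delta$, the following are equivalent.
\begin{enumerate}
\item A general presentation of weight $\delta$ is compatible with $d'$.
\item For some $n\geq1$, a general presentation of weight $n\delta$ is compatible with $d'$.
\item $\fc_{\Coker d'}(-\delta)=0$ and $f_{\Ker\nu d'}(\delta)=0$.
\end{enumerate}
\end{theorem}

So the weights compatible with $d'$ are all the lattice points of a rational polyhedral cone.
Write $\fc_\delta$ for $\fc_M$ when $M$ is the cokernel of a general presentation of weight $\delta$.

\begin{theorem}[Theorem \ref{T:pair}]\label{T:intropair}
Two weights $\delta,\ep$ are compatible if and only if some positive multiples $m\delta,n\ep$ are compatible, if and only if
$$\fc_\delta(-\ep)+\fc_\ep(-\delta)=0.$$
\end{theorem}

\begin{theorem}[Theorem \ref{T:ray}]\label{T:introray}
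Let $\delta=\delta_1\oplus\cdots\oplus\delta_s$ be the canonical decomposition.
That of $n\delta$ is obtained by replacing each wild $\delta_i$ by the single wild indecomposable weight $n\delta_i$, and each other $\delta_i$ by $n$ copies of $\delta_i$.
In particular $A$ satisfies the ray condition.
\end{theorem}

The two vanishing conditions in Theorem \ref{T:intromain} cannot be separated, even for a Kronecker quiver (Remark \ref{R:sharp}).
All three theorems fail for general algebras (Remark \ref{R:general}).

We now describe the method. A real vector $\sigma$ defines a torsion pair. Removing the torsion-free part of the cokernel turns a presentation into a complex with three terms, which we call its tilt.
By the $3$-Calabi--Yau property, tilting matches general presentations with general tilted complexes.
An intersection number on a moduli space of framed modules shows that the class of the tilt determines the weight.
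From this we deduce that the Newton polytope of a general cokernel scales linearly (Theorem \ref{T:hom}).
To prove Theorem \ref{T:intromain} we then tilt at a point in the relative interior of the cone defined by (3).
There the obstruction is filtered by finitely many fixed stable modules, and a general tilt has no maps to any of them.

\subsection*{Relation to Cluster Algebras and Earlier Work}
General presentations define the generic basis of the upper cluster algebra \cite{P2,Q}.
Up to conventions, the sum in Theorem \ref{T:intropair} is Cao's $F$-invariant \cite{C} of two elements of this basis.
Cao proved that it detects the compatibility of cluster variables. It agrees with the $\E$-invariant when the modules are reachable \cite{F1,CFM}.
Theorem \ref{T:intropair} gives the criterion for all weights. In particular, if the $F$-invariant of two generic basis elements is zero, then their product is a generic basis element.

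For a preprojective algebra of Dynkin type, the stable category is the cluster category of a quiver with potential as above. Up to projective summands, the components of Lusztig's nilpotent varieties correspond to weights \cite{GLS}.
So Theorem \ref{T:intropair} is also a tropical criterion for the vanishing of generic $\Ext^1$ between two components, in every simply-laced type.

For our algebras, the scaling of Newton polytopes gives as a by-product Fei's reciprocity conjecture \cite[Conjecture 6.8]{F1} (Corollary \ref{C:rec}).
Fei's stronger conjecture \cite[Question 3.25]{F1}, \cite{F2} predicts the value of each $\e(\delta,\ep)$ separately.
We do not prove it. We settle only the simultaneous vanishing of $\e(\delta,\ep)$ and $\e(\ep,\delta)$.

Several ideas come from elsewhere.
For $\sigma$ in a reachable chamber, tilting amounts to mutation as in \cite{N}, and its compatibility with general presentations is due to Plamondon \cite{P2}.
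The torsion pairs are those of \cite{BKT}, and the framed moduli spaces are those of \cite{ER}.
Proposition \ref{P:min} is a counterpart for modules of the valuative independence of theta functions \cite{CMMM}; we do not use that result.
The use of division algebras to prove divisibility is taken from the regularity lemma of \cite{IQS}.

\subsection*{Organization}
Section \ref{S:review} collects the results that we quote.
In Section \ref{S:tilt} we define tilting and show that it preserves generality.
Section \ref{S:Newton} proves the scaling of Newton polytopes.
Theorems \ref{T:intromain} and \ref{T:intropair} are proved in Section \ref{S:sat}, and Theorem \ref{T:introray} in Section \ref{S:CD}.

\subsection*{Notation and Conventions}
The field $k$ is algebraically closed of characteristic $0$. Modules over $A$ are finite-dimensional right modules.
Vectors are rows and are compared coordinatewise. Lower case $\hom,\ext,\e$ denote dimensions.
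\begin{align*}
&S_v,\ P_v,\ I_v &&\text{the simple, projective and injective modules at the vertex $v$}\\
&P(a) &&\text{the direct sum of $a(v)$ copies of $P_v$ over all $v$}\\
&[\delta]_+ &&\text{the coordinatewise maximum of $\delta$ and $0$}\\
&\delta(V) &&\text{the dot product of $\delta$ with the dimension vector $\dv V$}\\
&\Coker(\delta) &&\text{the cokernel of a general presentation of weight $\delta$}\\
&\Ker(\dtc) &&\text{the kernel of $\nu d$ for a general $d$ of weight $-\dtc$}\\
&\alpha(\delta) &&\text{the dimension vector of $\Coker(\delta)$}
\end{align*}

\section{Review on Presentations and Ginzburg Algebras}\label{S:review}

\subsection{General Presentations}
Here $A$ is any finite-dimensional basic algebra.
For $d:P_-\to P_+$ of weight $\delta$ and a module $V$, let $\Hom(d,V)$ and $\E(d,V)$ be the kernel and cokernel of $\Hom(P_+,V)\to\Hom(P_-,V)$.
A short exact sequence of modules gives a six-term exact sequence of these spaces. We have $\E(d,d')=\E(d,\Coker d')$, and
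\begin{equation}\label{eq:E}
\delta(V)=\hom(d,V)-\e(d,V),\qquad \E(d,V)\cong\Hom(V,\Ker\nu d)^*.
\end{equation}
We write $\hom(\delta,V)$ and $\e(\delta,V)$ for the values at a general $d$.
By semicontinuity, $\e(\delta,\ep)$ is subadditive in each argument.

\begin{theorem}[{\cite[Section 4]{DF}, \cite[Proposition 2.21]{AI}}]\label{T:DF}
A general presentation of weight $\delta_1+\cdots+\delta_s$ is a direct sum of presentations of weights $\delta_1,\dots,\delta_s$ if and only if the $\delta_i$ are pairwise compatible.
The sum is the canonical decomposition if and only if, in addition, each $\delta_i$ is indecomposable.
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.5, Theorem 3.6]{F1}}]\label{T:Fei}
For any $M$ and $\delta$ we have $f_M(\delta)\le\hom(\delta,M)$ and $\fc_M(-\delta)\le\e(\delta,M)$.
Both become equalities when $\delta$ is replaced by a sufficiently divisible multiple. The dual statements hold for injective presentations.
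\end{theorem}

For $\sigma\in\mb{R}^{Q_0}$ put
\begin{align*}
\mc{T}_\sigma&=\{V\mid \sigma(U)\geq0\text{ for every quotient $U$ of $V$}\},\\
\mc{F}_\sigma&=\{V\mid \sigma(U)<0\text{ for every nonzero submodule $U$ of $V$}\}.
\end{align*}
This is a torsion pair \cite{BKT}. The following observation is immediate from the definition.

\begin{lemma}\label{L:kernel}
If $V\in\mc{T}_\sigma$ and $V\twoheadrightarrow U$ with $\sigma(U)=0$, then the kernel lies in $\mc{T}_\sigma$.
\end{lemma}

The torsion-free part $N$ of a module $M$ is the smallest quotient on which $\sigma$ attains its minimum. In particular $\fc_M(-\sigma)=-\sigma(N)$.
Having a quotient of a given dimension vector is a closed condition on $\Coker d$, because the Quot schemes of $P_+$ are projective.
So the set of these dimension vectors is constant on a dense open subset of $\PHom(\delta)$, stable under $\Aut(P_-)\times\Aut(P_+)$. It does not change when $k$ is enlarged.
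We write $\gamma_\sigma(\delta)$ for the dimension vector of the torsion-free part of $\Coker(\delta)$.

\subsection{The Ginzburg Algebra}
From now on $A$ is the finite-dimensional Jacobian algebra of a quiver with potential, and $\Gamma$ is the complete Ginzburg dg algebra.
The facts below can be found in \cite{A,KY,P1}.

The algebra $\Gamma$ lives in nonpositive degrees, $H^0\Gamma=A$, and every $H^i\Gamma$ is finite-dimensional.
Its cohomology commutes with completed extension of scalars.
Every $A$-module is a perfect $\Gamma$-module. An {\em object} will mean a perfect $\Gamma$-module, and $\Ext^i(X,Y)$ means $\Hom(X,Y[i])$ in the derived category of $\Gamma$.
For an object $X$ and an $A$-module $V$ there is a bifunctorial isomorphism
\begin{equation}\label{eq:CY}
\Ext^i(V,X)\cong\Ext^{3-i}(X,V)^*.
\end{equation}

Every object is isomorphic to a minimal twisted complex, in which $e_v\Gamma[i]$ occurs $\ext^i(X,S_v)$ times.
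We call $X$ an {\em $\ell$-term object} if only $0\le i<\ell$ occur.
In that case, for any $Y$ with cohomology in nonpositive degrees,
\begin{equation}\label{eq:top}
\Ext^{\ell-1}(X,Y)=\Ext^{\ell-1}(X,H^0Y),\qquad \Ext^i(X,Y)=0\quad(i\geq\ell).
\end{equation}
The reduction $\br{X}=X\otimes_\Gamma^{\mathbf{L}}A$ is a complex of projective $A$-modules, and $\Hom_A(\br X,V)$ computes $\Ext^i(X,V)$.
Every presentation is the reduction of a two-term object. For two-term objects we have $\Ext^1(X,Y)=\E(\br X,\br Y)$.

The class $[X]\in\mb{Z}^{Q_0}$ is that of $\br X$. It satisfies $[X](V)=\sum_i(-1)^i\ext^i(X,V)$.
For an $A$-module we have $[V]=-(\dv V)B$, where $B$ is the skew-symmetric matrix of the quiver.

For a complex of projectives $c=(R_2\xrightarrow{d_2}R_1\xrightarrow{d_1}R_0)$ put
$$L(c)=\Coker d_1,\qquad N(c)=\Ker\nu d_2.$$
For a three-term object $C$ put $L(C)=L(\br C)=H^0C$ and $N(C)=N(\br C)$. Then
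\begin{equation}\label{eq:LN}
\Hom(C,V)=\Hom(L(C),V),\qquad \Ext^2(C,V)=\Hom(V,N(C))^*.
\end{equation}

We will use reachability only through the following property:
\begin{equation}\tag{H}\label{H}
\alpha(n\delta)=n\,\alpha(\delta)\quad\text{for all weights $\delta$ and all $n\geq1$.}
\end{equation}
If $I_v$ is negative reachable, then $\alpha(\delta)(v)=f_{I_v}(\delta)$ by \cite[Corollary 3.23]{F1}. So \eqref{H} holds for the algebras of the introduction.

\subsection{Points over a Division Algebra}

\begin{lemma}\label{L:div}
Let $E$ be a finite-dimensional vector space. Let $\mc{Z}\subseteq E\otimes\Mat_n$ be an irreducible locally closed subvariety, stable under conjugation, with a smooth point in $E\otimes1$.
There are a field $F\supseteq k$ and a central division $F$-algebra $D$ of degree $n$ with the following property.
Every nonempty conjugation-stable open subset of $\mc{Z}$ contains a point of $E\otimes D\subseteq E\otimes\Mat_n(\br F)$.
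\end{lemma}

\begin{proof}
Let $D_0$ be the symbol algebra $(x,y)$ of degree $n$ over $F_0=k(x,y)$, which is a division algebra.
Put $F=F_0(\!(t)\!)$ and $D=D_0(\!(t)\!)$.
By the Skolem--Noether theorem and Galois descent, conjugation-stable subvarieties of $E\otimes\Mat_n$ descend to subvarieties of the affine $F_0$-space $E\otimes D_0$.
The form of $\mc{Z}$ has a smooth $F_0$-point, whose completed local ring is $F_0[[u_1,\dots,u_m]]$.
A nonzero function stays nonzero in this ring. It also stays nonzero after a suitable substitution $u_i\mapsto\lambda_it$ with $\lambda_i\in F_0$.
Hence the $F$-points are dense.
\end{proof}

\section{Tilting Presentations}\label{S:tilt}

Throughout this section we fix $\sigma\in\mb{R}^{Q_0}$. Property \eqref{H} is not needed here.

\subsection{Tilted Objects}

\begin{definition}
A three-term complex or object $C$ is {\em $\sigma$-tilted} if $L(C)\in\mc{T}_\sigma$ and $N(C)\in\mc{F}_\sigma$.
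For a two-term object $X$, let $0\to L_X\to H^0X\to N_X\to0$ be the torsion sequence. The {\em tilt} $X^\sigma$ is defined by the triangle
$$X^\sigma\xrightarrow{\ \iota\ }X\to N_X\to X^\sigma[1].$$
\end{definition}

\begin{lemma}\label{L:corr}
The object $X^\sigma$ is $\sigma$-tilted, with
$$L(X^\sigma)=L_X,\qquad N(X^\sigma)\cong N_X,\qquad [X^\sigma]=[X]+(\dv N_X)B.$$
Every $\sigma$-tilted object is the tilt of a two-term object.
\end{lemma}

\begin{proof}
Apply $\Hom(-,V)$ to the triangle. The map $\Hom(N_X,V)\to\Hom(X,V)$ is injective, so $X^\sigma$ has three terms.
By \eqref{eq:CY} we get $\Ext^2(X^\sigma,V)\cong\Ext^3(N_X,V)\cong\Hom(V,N_X)^*$, and hence $N(X^\sigma)\cong N_X$.
The other two formulas are clear from the triangle.

Now let $C$ be $\sigma$-tilted and put $N=N(C)$.
By \eqref{eq:CY} and \eqref{eq:LN}, $\Hom(V,N)\cong\Hom(V,C[1])$ naturally in $V$. So this isomorphism is composition with some $\eta:N\to C[1]$.
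Complete $\eta$ to a triangle $C\to X\to N\to C[1]$. We obtain the exact sequence
\begin{multline*}
0\to\Hom(V,X)\to\Hom(V,N)\xrightarrow{\ \sim\ }\Hom(V,C[1])\\
\to\Ext^1(V,X)\to\Ext^1(V,N)\to\Ext^2(V,C).
\end{multline*}
The last map is injective. Indeed, if it kills the extension $0\to N\xrightarrow{i}W\to V\to0$, then $\eta$ extends to $W$.
The extended map is $\eta r$ for some $r:W\to N$, and $\eta ri=\eta$ forces $ri=1$.
So $\Hom(V,X)=\Ext^1(V,X)=0$, and $X$ has two terms by \eqref{eq:CY}.
The sequence $0\to L(C)\to H^0X\to N\to0$ is the torsion sequence. Thus $C\cong X^\sigma$.
\end{proof}

Accordingly we put
$$h_\sigma(\delta)=\delta+\gamma_\sigma(\delta)B.$$
This is the class of the tilt of a general presentation of weight $\delta$.

\begin{lemma}\label{L:seq}
For two-term objects $X$ and $Y$ there are exact sequences
\begin{gather}
0\to\Ext^1(X,Y)\to\Ext^1(X^\sigma,Y)\to\Ext^1(Y,N_X)^*\to0,\label{eq:s1}\\
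0\to\Ext^1(X^\sigma,X^\sigma)\to\Ext^1(X^\sigma,X)\to\Ext^1(X^\sigma,N_X)\to0.\label{eq:s2}
\end{gather}
Moreover $\ext^1(X,X)=\ext^1(X^\sigma,X^\sigma)$.
\end{lemma}

\begin{proof}
Write $L=L_X$ and $N=N_X$.
For \eqref{eq:s1}, apply $\Hom(-,Y)$ to the triangle. Use \eqref{eq:CY} and the vanishing of $\Ext^2(Y,N)$ and $\Ext^2(X,Y)$.
For \eqref{eq:s2}, apply $\Hom(X^\sigma,-)$. The adjacent terms are $\Hom(X^\sigma,N)=\Hom(L,N)$ and $\Ext^2(X^\sigma,X^\sigma)=\Hom(L,N)^*$, and both vanish.

Take $Y=X$. It remains to compare the two right-hand terms. We have
$$\ext^1(X,N)=\hom(N,N)-[X](N),\qquad \ext^1(X^\sigma,N)=\hom(N,N)-[X^\sigma](N).$$
These are equal because $B$ is skew-symmetric.
\end{proof}

\subsection{Versal Objects}
Fix an algebraically closed field $K\supset k$ of infinite transcendence degree. In this subsection objects are taken over $K$.

A derivation $\partial\in\Der_k(K)$ acts on the coefficients of the Ginzburg algebra over $K$. It commutes with the differential, since the potential is defined over $k$.
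For a dg module $X$, give $X\oplus X$ the action $(x,y)a=(xa,\,ya+x\,\partial a)$.
This is a functorial self-extension of $X$. Its class defines a natural transformation
$$\kappa_\partial(X):X\to X[1],$$
the Kodaira--Spencer class.
For a twisted complex, $\kappa_\partial(X)$ is represented, up to sign, by $\partial$ applied to the matrix of the differential.
For an $A$-module $V$ defined over $k$, the map $x\mapsto(x,\partial x)$ is a splitting, so $\kappa_\partial(V)=0$.

\begin{definition}
An object $X$ is {\em versal} if the classes $\kappa_\partial(X)$ span $\Ext^1(X,X)$ over $K$.
\end{definition}

\begin{lemma}\label{L:versal}
Let $X$ be a minimal two-term object of class $\delta$.
\begin{enumerate}
\item If the coordinates of $\br X\in\PHom(\delta)$ are algebraically independent over $k$, then $X$ is versal.
\item If $X$ is versal, then $\br X$ belongs to every nonempty open $k$-subvariety of $\PHom(\delta)$ that is stable under $\Aut(P_-)\times\Aut(P_+)$.
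\item $X$ is versal if and only if $X^\sigma$ is versal.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\br X=d:P_-\to P_+$ and $G=\Aut(P_-)\times\Aut(P_+)$.
The space $\E(d,d)$ is the quotient of $\Hom(P_-,P_+)$ by the tangent space to $Gd$. This gives (1).

For (2), let $\mc{Y}$ be the closure of $d$ over $k$. Each $\partial d$ is tangent to $\mc{Y}$ at the smooth point $d$.
So $G\times\mc{Y}\to\Hom(P_-,P_+)$ has surjective differential at $(1,d)$ and is dominant.
Thus $d$ lies in every nonempty $G$-stable open $k$-subvariety.
If $P_-$ and $P_+$ had a common summand, the maps outside the radical would form such a subvariety, contradicting minimality. So $\Hom(P_-,P_+)=\PHom(\delta)$.

For (3), naturality gives $\kappa_\partial(X)\circ\iota=\iota[1]\circ\kappa_\partial(X^\sigma)$ in $\Ext^1(X^\sigma,X)$.
By Lemma \ref{L:seq}, the spaces $\Ext^1(X,X)$ and $\Ext^1(X^\sigma,X^\sigma)$ embed in $\Ext^1(X^\sigma,X)$ and have the same dimension.
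The two families of classes have the same image there. So one spans if and only if the other does.
\end{proof}

\begin{lemma}\label{L:lift}
Fix projective modules $R_0,R_1,R_2$. In the scheme of complexes $R_2\to R_1\to R_0$, the $\sigma$-tilted complexes form a smooth open subscheme.
For each of its components, the generic point is the reduction of a versal object.
\end{lemma}

\begin{proof}
Openness holds because having a quotient of $L(c)$, or a submodule of $N(c)$, of a given dimension vector is a closed condition.
The differential of $(d_1,d_2)\mapsto d_1d_2$ at $c$ has cokernel $\Hom(L(c),N(c))^*$, which is zero. This gives smoothness.

Embed the function field of a component in $K$, and let $c=(d_1,d_2)$ be the resulting point.
Lift $d_1,d_2$ to matrices $\hat d_1,\hat d_2$ over $\Gamma^0$, using a linear section of $\Gamma^0\to A$ defined over $k$.
Choose a matrix $s_0$ over $\Gamma^{-1}\otimes k(c)$ whose differential is $\hat d_1\hat d_2$.
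Let $z_1,\dots,z_p$ be cocycles over $k$ representing a basis of the matrices of the same shape over $H^{-1}\Gamma$.
Choose $t_1,\dots,t_p\in K$ algebraically independent over $k(c)$, and put $s=s_0+\sum_jt_jz_j$.
With the usual signs, $(\hat d_1,\hat d_2,s)$ defines a three-term object $C$ with $\br C=c$.

A class in $\Ext^1(C,C)$ is represented by a triple $(\dot d_1,\dot d_2,\dot s)$ of matrices of the same shapes and degrees.
The reduction of $(\dot d_1,\dot d_2)$ is a tangent vector at $c$. It equals $\partial c$ for some $\partial$, because $c$ is the generic point of a smooth variety.
After subtracting $\pm\kappa_\partial(C)$ and a coboundary, we may assume $\dot d_1=\dot d_2=0$.
Then $\dot s$ is a cocycle, so it is a combination of the $z_j$ modulo boundaries.
Finally, $(0,0,z_j)$ represents $\pm\kappa_\partial(C)$ for $\partial=\partial/\partial t_j$. So $C$ is versal.
\end{proof}

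The next lemma is where saturation comes from. Recall that $S$ is {\em $\sigma$-stable} if $S\neq0$, $\sigma(S)=0$, and $\sigma(U)<0$ for all $0\neq U\subsetneq S$.

\begin{lemma}\label{L:stable}
Let $C$ be versal and $\sigma$-tilted. Let $S$ be a $\sigma$-stable module defined over $k$ with $[C](S)\le0$. Then $\Hom(L(C),S)=0$.
\end{lemma}

\begin{proof}
Suppose that $\phi:C\to S$ is nonzero. The image of $L(C)$ lies in $\mc{T}_\sigma$, so it is all of $S$.
Complete $\phi$ to a triangle $C'\to C\to S\to C'[1]$. Then $C'$ has cohomology in nonpositive degrees, and $H^0C'\in\mc{T}_\sigma$ by Lemma \ref{L:kernel}.
By \eqref{eq:top} and \eqref{eq:LN} we have $\Ext^2(C,C')=0$. Hence composition with $\phi$ is a surjection
$$\Ext^1(C,C)\to\Ext^1(C,S).$$
It sends $\kappa_\partial(C)$ to $\kappa_\partial(S)\circ\phi=0$. Since $C$ is versal, $\Ext^1(C,S)=0$.
But then $[C](S)\geq\hom(C,S)>0$, a contradiction.
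\end{proof}

\section{Scaling of Generic Newton Polytopes}\label{S:Newton}

\subsection{An Intersection Number}

\begin{proposition}\label{P:min}
Let $\gamma=\gamma_\sigma(\delta)$ and $h=h_\sigma(\delta)$. Every $\sigma$-tilted complex $c$ of class $h$ satisfies $\dv N(c)\geq\gamma$.
\end{proposition}

\begin{proof}
We may assume $\gamma\neq0$. Fix an integral vector $a\geq\gamma$, and put $P=P(a)$ and $r=a(\gamma)$.
We will show that $a(N(c))\geq r$. Letting one coordinate of $a$ tend to infinity then proves the claim.

{\em Step 1. A projective moduli space.}
Consider pairs $(W,u)$, where $W\in\mc{F}_\sigma$ has dimension vector $\gamma$ and $u:P\to W$ has cokernel in $\mc{T}_\sigma$.
Choose a rational $\sigma'$ such that, for $0\neq\beta\in\mb{Z}^{Q_0}$ with $0\le\beta\le\gamma$, we have $\sigma'(\beta)>0$ if $\sigma(\beta)\geq0$, and $\sigma'(\beta)<0$ otherwise.
Our pairs are exactly the stable modules of dimension vector $(\gamma,1)$ over the one-point extension of $A$ by $P$, for the weight $(\sigma',-\sigma'(\gamma))$. Every semistable module of this dimension vector is stable.
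By \cite[Propositions 4.3, 5.3]{K}, the pairs have a projective fine moduli space $\mc{M}$.
It carries a universal family $\mc{W}=(\mc{W}_v)_{v\in Q_0}$ and a universal map $P\otimes\mc{O}\to\mc{W}$.

{\em Step 2. The component coming from $\delta$.}
Let $\mc{Y}$ be the variety of tuples $(W,u,\phi,d)$ with $(W,u)\in\mc{M}$, $d\in\PHom(\delta)$ and $\phi:P_+\to W$, such that $u$ and $\phi$ are surjective and $\phi d=0$.
It is a vector bundle over an open subset of the bundle $\Hom(P_+,\mc{W})$.
So $\mc{Y}\to\mc{M}$ is smooth, and its nonempty fibres are irreducible of dimension $\dim\PHom(\delta)+\delta(\gamma)$.

For general $d$, let $N_d$ be the torsion-free part of $\Coker d$. It is the only quotient of $\Coker d$ in $\mc{F}_\sigma$ of dimension vector $\gamma$.
So the fibre $\mc{Y}_d$ is the set of surjections $P\to N_d$, which is irreducible of dimension $r$.
Some irreducible component $\mc{Y}_0$ of $\mc{Y}$ contains $\mc{Y}_d$ for a dense set of $d$. It has dimension $\dim\PHom(\delta)+r$.
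Let $\mc{M}_0$ be the closure of its image in $\mc{M}$. Since $\delta(\gamma)=h(\gamma)$, we get
$$\dim\mc{M}_0=r-h(\gamma).$$
Fix a general $d$ with $\mc{Y}_d\subseteq\mc{Y}_0$, and let $c_0$ be the reduction of its tilt.
This is a $\sigma$-tilted complex of class $h$ with $N(c_0)=N_d$. The variety $\mc{M}_0$ contains $(N_d,u)$ for every surjection $u$.

{\em Step 3. The number attached to a complex.}
Let $c=(R_2\to R_1\to R_0)$ be any $\sigma$-tilted complex of class $h$.
Since $\Hom(L(c),W)=0$, the map $\Hom(R_0,\mc{W})\to\Hom(R_1,\mc{W})$ is injective on every fibre. Its cokernel $\mc{A}$ is a vector bundle on $\mc{M}_0$.
Put $\mc{B}=\Hom(R_2,\mc{W})$. Adding a contractible summand to $c$, we may assume $\mc{B}\neq0$. In $K$-theory,
\begin{equation}\label{eq:Kclass}
[\mc{B}]-[\mc{A}]=\sum_vh(v)[\mc{W}_v].
\end{equation}
The kernel of $\mc{B}^*\to\mc{A}^*$ at $(W,u)$ is $\Hom(W,N(c))$.

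On the bundle of lines in $\mc{B}^*$, this map defines a section of $\mc{A}^*\otimes\mc{O}(1)$.
Its zero scheme $Z$ consists of the triples $(W,u,[\psi])$ with $0\neq\psi:W\to N(c)$.
The localized top Chern class $[Z]$ has dimension $\dim\mc{M}_0+h(\gamma)-1=r-1$ \cite[Section 14.1]{Fu}.
Pushing forward to $\mc{M}_0$ gives
\begin{equation}\label{eq:number}
\int c_1(\mc{O}(1))^{r-1}\cap[Z]=\int_{\mc{M}_0}c(\mc{A}^*)\,c(\mc{B}^*)^{-1},
\end{equation}
where $c(-)$ on the right is the total Chern class. By \eqref{eq:Kclass}, this number depends on $h$ but not on the complex.

Since $\Coker u\in\mc{T}_\sigma$ and $N(c)\in\mc{F}_\sigma$, the composite $\psi u$ is never zero. So we have a morphism
$$\rho:Z_{\rm red}\to\mb{P}\Hom(P,N(c)),\qquad (W,u,[\psi])\mapsto[\psi u],$$
under which $\mc{O}(1)$ pulls back to $\mc{O}(1)$.

{\em Step 4. Comparison.}
For $c=c_0$ the target of $\rho$ is $\mb{P}^{r-1}$, and \eqref{eq:number} is the degree of $\rho_*[Z]$.
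If $\psi u$ is surjective, then $\psi$ is an isomorphism. By Step 2, $\rho$ is therefore bijective over the nonempty open set of surjections.
Over that set $Z$ has the expected dimension, so $[Z]$ restricts to a positive cycle \cite[Proposition 14.1]{Fu}.
Hence \eqref{eq:number} is positive.

For a complex $c$ with $a(N(c))<r$, the target of $\rho$ has dimension less than $r-1$, and \eqref{eq:number} is zero. So no such complex exists.
\end{proof}

\subsection{The Scaling Theorem}
From here on we assume \eqref{H}.

\begin{theorem}\label{T:hom}
For all $\sigma$, $\delta$ and $n\geq1$ we have $\gamma_\sigma(n\delta)=n\gamma_\sigma(\delta)$ and $h_\sigma(n\delta)=nh_\sigma(\delta)$.
Consequently $\fc_{n\delta}=n\fc_\delta$, and the Newton polytope of $\Coker(n\delta)$ is $n$ times that of $\Coker(\delta)$.
\end{theorem}

\begin{proof}
Fix $\sigma$ and $n$. We use induction on the dimension of $\Coker(\delta)$.
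Put $\gamma=\gamma_\sigma(\delta)$ and $h=h_\sigma(\delta)$. Let $c$ be the reduction of the tilt of a general presentation of weight $\delta$.

By Lemma \ref{L:lift}, $c^{\oplus n}$ lies on a unique component $\mc{Z}$ of the smooth variety of $\sigma$-tilted complexes with terms $R_i^{\oplus n}$.
Let $c_n$ be its generic point. By semicontinuity,
$$\dv N(c_n)\le n\gamma,\qquad \dv L(c_n)\le n(\alpha(\delta)-\gamma).$$

Apply Lemma \ref{L:div} to $\mc{Z}$, with $E=\Hom(R_1,R_0)\oplus\Hom(R_2,R_1)$.
The generic value of $\dv N$ is attained at a complex defined over $D$.
There each vertex space of $N$ comes from the kernel of a matrix over $D$, so its dimension is divisible by $n$.
Thus $\dv N(c_n)=n\gamma'$ for an integral vector $\gamma'\le\gamma$.

By Lemma \ref{L:lift}, $c_n$ lifts to a versal object. By Lemmas \ref{L:corr} and \ref{L:versal}, this object is the tilt of a general presentation of weight $n\delta'$, where $\delta'=h-\gamma'B$.
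Using \eqref{H} we obtain
\begin{equation}\label{eq:descent}
\gamma_\sigma(n\delta')=n\gamma',\qquad \alpha(\delta')\le\alpha(\delta)-(\gamma-\gamma').
\end{equation}

If $\gamma'=\gamma$, then $\delta'=\delta$ and we are done.
Otherwise the induction hypothesis applies to $\delta'$. It gives $\gamma_\sigma(\delta')=\gamma'$, and hence $h_\sigma(\delta')=h$.
The tilt of a general presentation of weight $\delta'$ then reduces to a $\sigma$-tilted complex of class $h$ with $\dv N=\gamma'$.
Proposition \ref{P:min} gives $\gamma'\geq\gamma$, a contradiction.

The last assertion follows from $\fc_\delta(-\sigma)=-\sigma(\gamma_\sigma(\delta))$.
\end{proof}

\begin{corollary}\label{C:op}
The Newton polytope of $\Ker(n\dtc)$ is $n$ times that of $\Ker(\dtc)$. In particular the opposite quiver with potential satisfies \eqref{H}.
\end{corollary}

\begin{proof}
Take $\sigma=(-1,\dots,-1)$, so that $\mc{T}_\sigma=0$.
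The $\sigma$-tilted objects are then the shifts $X'[1]$ of two-term objects, and $N(X'[1])=\Ker\nu\br{X'}$.
By Lemmas \ref{L:corr} and \ref{L:versal}, every $\dtc$ has the form $\delta+\alpha(\delta)B$. For such $\delta$, the modules $\Ker(\dtc)$ and $\Coker(\delta)$ have the same Newton polytope.
By \eqref{H} the same is true for $n\dtc$ and $n\delta$. Now apply Theorem \ref{T:hom}.
For the last statement, note that general cokernels over $A^{\rm op}$ are the duals of general kernels over $A$.
\end{proof}

\begin{corollary}\label{C:rec}
For all $\delta$ and $\dtc$ we have $f_{\Ker(\dtc)}(\delta)=\fc_{\Coker(\delta)}(\dtc)$.
\end{corollary}

\begin{proof}
Let $H(m,n)$ be the generic dimension of $\Hom(\Coker(m\delta),\Ker(n\dtc))$.
By Theorem \ref{T:Fei} and Corollary \ref{C:op}, the left side is $\min_mH(m,n)/mn$ for every $n$.
Dually, by Theorem \ref{T:hom}, the right side is $\min_nH(m,n)/mn$ for every $m$.
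So both equal the minimum over all $m$ and $n$.
\end{proof}

\section{Saturation}\label{S:sat}

\begin{theorem}\label{T:main}
Assume \eqref{H}. Let $d'$ be a presentation, and put $M=\Coker d'$ and $M^\tau=\Ker\nu d'$. For any weight $\delta$, the following are equivalent.
\begin{enumerate}
\item A general presentation of weight $\delta$ is compatible with $d'$.
\item For some $n\geq1$, a general presentation of weight $n\delta$ is compatible with $d'$.
\item $\fc_M(-\delta)=0$ and $f_{M^\tau}(\delta)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:E}, condition (2) says that $\e(n\delta,M)=0=\hom(n\delta,M^\tau)$. So (2) and (3) are equivalent by Theorem \ref{T:Fei}. Clearly (1) implies (2).

Assume (2). It suffices to prove that $\E(d',d)=0$ for a general $d$ of weight $\delta$.
Indeed, the duality $\Hom_A(-,A)$ reverses the two arguments of $\E$ and preserves general presentations.
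By Corollary \ref{C:op} the same statement applies over $A^{\rm op}$, where it gives $\E(d,d')=0$.

{\em Step 1. The choice of $\sigma$.}
Consider the rational polyhedral cone
$$\mc{K}=\{\sigma\in\mb{R}^{Q_0}\mid\sigma(U)\le0\text{ for all }U\subseteq M^\tau,\ \ \sigma(U)\geq0\text{ for all }M\twoheadrightarrow U\}.$$
Choose $\sigma$ in its relative interior. Note that $M\in\mc{T}_\sigma$.
Put $\gamma=\gamma_\sigma(\delta)$ and $h=h_\sigma(\delta)$. Let $\ep$ be the weight of $d'$, and let $Y$ be a two-term object with $\br Y=d'$.

Let $X_n$ be a general two-term object of class $n\delta$, so that
$$\Ext^1(X_n,Y)=0=\Ext^1(Y,X_n).$$
Write $L_n=L_{X_n}$, $N_n=N_{X_n}$ and $C_n=X_n^\sigma$. By Theorem \ref{T:hom},
$$\dv N_n=n\gamma,\qquad[C_n]=nh.$$
We have $\Hom(d',N_n)=\Hom(M,N_n)=0$ and $\E(d',H^0X_n)=0$. The six-term sequence therefore gives $\E(d',L_n)=0=\E(d',N_n)$. By \eqref{eq:E},
\begin{equation}\label{eq:large}
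\Hom(L_n,M^\tau)=0,\qquad\ep(\gamma)=0.
\end{equation}

{\em Step 2. If $U\subseteq M^\tau$ and $\sigma(U)=0$, then $h(U)\le0$.}
Such a module $U$ lies in $\mc{T}_\sigma$, so $\Ext^2(C_n,U)=\Hom(U,N_n)^*=0$.
Also $\Hom(C_n,U)=\Hom(L_n,U)=0$ by \eqref{eq:large}. Hence $nh(U)=-\ext^1(C_n,U)\le0$.

{\em Step 3. If $M\twoheadrightarrow U$ and $\sigma(U)=0$, then $h(U)\geq0$.}
Both outer terms of \eqref{eq:s1} vanish for the pair $X_n,Y$. So $\Ext^1(C_n,Y)=0$.
Complete $Y\to U$ to a triangle $Y'\to Y\to U\to Y'[1]$.
Then $Y'$ has cohomology in nonpositive degrees, and $H^0Y'\in\mc{T}_\sigma$ by Lemma \ref{L:kernel}.
By \eqref{eq:top} and \eqref{eq:LN} we have $\Ext^2(C_n,Y')=0$.
It follows that $\Ext^1(C_n,U)=0$, and so $nh(U)\geq0$.

{\em Step 4. If $U\subseteq M^\tau$ and $\sigma(U)=0$, then $h(U)=0$.}
Steps 2 and 3 show that $\sigma+th\in\mc{K}$ for small $t>0$.
The linear form given by $\dv U$ is nonpositive on $\mc{K}$ and vanishes at the relative interior point $\sigma$.
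So it vanishes on all of $\mc{K}$, and in particular at $\sigma+th$.

{\em Step 5. Conclusion.}
Let $V$ be the largest submodule of $M^\tau$ in $\mc{T}_\sigma$. It is $\sigma$-semistable, so it has a filtration with $\sigma$-stable factors.
Each term of the filtration is a submodule of $M^\tau$ on which $\sigma$ vanishes. By Step 4, each factor $S$ has $h(S)=0$. These factors are defined over $k$.

Let $X$ be a two-term object over $K$ whose reduction is the generic point of $\PHom(\delta)$.
By Lemma \ref{L:versal}, $X^\sigma$ is versal, and its class is $h$.
Lemma \ref{L:stable} gives $\Hom(L_X,S)=0$ for every factor $S$. Hence
$$\E(d',L_X)^*=\Hom(L_X,M^\tau)=\Hom(L_X,V)=0.$$
On the other hand $\Hom(M,N_X)=0$, so $\e(d',N_X)=-\ep(\gamma)=0$ by \eqref{eq:large}.
Therefore $\E(d',H^0X)=0$. Since $\br X$ is the generic point, $\E(d',d)=0$ for general $d\in\PHom(\delta)$.
\end{proof}

\begin{remark}\label{R:sharp}
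The two halves of the theorem do not hold separately.
Fei \cite[Example 3.7]{F1} gives a module $V$ over the three-arrow Kronecker quiver with $\hom(\delta,V)=1$ and $\hom(2\delta,V)=0$, where $\delta=(1,-1)$.
Choose $d'$ with $\Ker\nu d'=V$. Then $\E(d',d)$ vanishes for a general $d$ of weight $2\delta$, but for no $d$ of weight $\delta$.
In the proof above, the vanishing in the other direction enters in Step 3.
\end{remark}

\begin{theorem}\label{T:pair}
Assume \eqref{H}. For two weights $\delta$ and $\ep$, the following are equivalent.
\begin{enumerate}
\item $\delta$ and $\ep$ are compatible.
\item $m\delta$ and $n\ep$ are compatible for some $m,n\geq1$.
\item $\fc_\delta(-\ep)+\fc_\ep(-\delta)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both terms in (3) are nonnegative, so (1) implies (3) by Theorem \ref{T:Fei}.
If (3) holds, the same theorem gives $m$ and $n$ with $\e(m\delta,\ep)=0=\e(n\ep,\delta)$. Then (2) follows by subadditivity.

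Assume (2). Apply Theorem \ref{T:main} with $d'$ general of weight $n\ep$. It shows that $\delta$ and $n\ep$ are compatible.
Apply it again, with $d'$ general of weight $\delta$. It shows that $\delta$ and $\ep$ are compatible.
\end{proof}

\begin{corollary}
Assume \eqref{H}. If $\fc_\delta(-\ep)+\fc_\ep(-\delta)=0$, then the generic $F$-polynomials satisfy $F_{\delta+\ep}=F_\delta F_\ep$.
So the product of the generic characters of weights $\delta$ and $\ep$ is the generic character of weight $\delta+\ep$.
\end{corollary}

\begin{proof}
By Theorems \ref{T:pair} and \ref{T:DF}, $\Coker(\delta+\ep)$ is the direct sum of general cokernels of weights $\delta$ and $\ep$.
The $F$-polynomial is multiplicative on direct sums \cite[Proposition 3.2]{DWZ}.
\end{proof}

\section{Canonical Decompositions of Multiples}\label{S:CD}

To apply Theorem \ref{T:pair}, we need to know that the summands of $n\delta$ can be divided by $n$. This holds for every algebra.

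\begin{lemma}\label{L:iso}
Let $A$ be any finite-dimensional basic algebra.
Suppose that the distinct weights in the canonical decomposition of $n\delta$ are $\ep_1,\dots,\ep_p$, with multiplicities $m_1,\dots,m_p$.
Then $m_j\ep_j\in n\mb{Z}^{Q_0}$ for every $j$.
\end{lemma}

\begin{proof}
We have $\PHom(n\delta)=\PHom(\delta)\otimes\Mat_n$.
By Lemma \ref{L:div} there is a presentation $d$ over $A\otimes D$ which, over $\br F$ and after Morita equivalence, has the canonical decomposition of $n\delta$.

Let $d_0$ be an indecomposable summand of $d$ over $A\otimes D$.
The indecomposable projective $A\otimes D$-modules are the $P_v\otimes D$, and over $\br F$ they correspond to $P_v^{\oplus n}$. So the weight of $d_0$ over $\br F$ lies in $n\mb{Z}^{Q_0}$.

The quotient of $\End(d_0)$ by its radical is a division algebra. Hence the Galois group of $F$ permutes transitively the isomorphism classes of indecomposable summands of $d_0$ over $\br F$.
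Conjugate presentations have the same weight, so all these summands have one weight $\ep_j$.
Thus $m_j\ep_j$ is the sum of the weights of some of the summands $d_0$.
\end{proof}

\begin{theorem}\label{T:ray}
Assume \eqref{H}, and let $n\geq1$. If $\delta$ is wild and indecomposable, then so is $n\delta$.
For any $\delta$, the canonical decomposition of $n\delta$ is obtained from that of $\delta$ by replacing each wild summand $\delta_i$ by $n\delta_i$, and each other summand by $n$ copies of itself.
\end{theorem}

\begin{proof}
Let $\delta$ be wild and indecomposable. By Theorem \ref{T:pair}, $n\delta$ is wild.
In the notation of Lemma \ref{L:iso}, the vectors $\eta_j=m_j\ep_j/n$ are nonzero weights with sum $\delta$.
The weights $n\eta_j$ are pairwise compatible. By Theorem \ref{T:pair}, so are the $\eta_j$.
Since $\delta$ is indecomposable, Theorem \ref{T:DF} forces $p=1$, that is, $n\delta=m_1\ep_1$.

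If $m_1\geq2$, then $\ep_1$ is compatible with itself. Then so is $n\delta$, which is false. Hence $m_1=1$ and $n\delta$ is indecomposable.

For a general $\delta$, the weights listed in the statement are therefore indecomposable, and they sum to $n\delta$.
They are pairwise compatible by subadditivity. By Theorem \ref{T:DF} they form the canonical decomposition.
\end{proof}

\begin{remark}\label{R:general}
The deductions of Theorem \ref{T:pair} from Theorem \ref{T:main}, and of Theorem \ref{T:ray} from Theorem \ref{T:pair}, are valid for any finite-dimensional algebra.
So all three fail for the algebra of \cite[Example 5.9]{AI}, which violates the ray condition.
Our proof uses the potential through the duality \eqref{eq:CY}, and it uses \eqref{H} to make the induction in \eqref{eq:descent} terminate.
We do not know whether \eqref{H} holds for every finite-dimensional Jacobian algebra. If it does, then so do all the results of this paper.
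\end{remark}

\end{document}
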